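# A short proof of the existence of non-rotational free boundary minimal annuli in hyperbolic balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerezo constructed real analytic families of non-rotational free boundary minimal annuli in geodesic balls of $\mathbb H^3$. We give a short, self-contained proof of the full theorem. At a catenoid, the orthogonality condition reduces to a scalar Neumann eigenvalue problem. The families then come from one application of the implicit function theorem to three equations with a triangular Jacobian. As a complement, we obtain an explicit interval of admissible periods.

## 1. Introduction

Let $\mathbb H^3=\{x\in\mathbb R^4:\langle x,x\rangle=-1,\ x_4>0\}$, where $\langle x,x\rangle=x_1^2+x_2^2+x_3^2-x_4^2$. Let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis, and put
$$\mathbf S=\mathbb H^3\cap\{x_3=0\},\qquad \mathcal L=\mathbb H^3\cap\{x_1=x_2=0\}.$$
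All surfaces are immersed. A compact surface is *free boundary* in a ball if it lies in the ball and meets the boundary sphere orthogonally along its own boundary. As in [1], a curve is *spherical* if it lies in a totally umbilical surface. A *hyperbolic catenoid* is a minimal surface of revolution about a geodesic that is not totally geodesic.

**Theorem A** (Cerezo [1, Theorem 1.1]). *There is a nonempty open interval $\mathcal J\subset(-1/\sqrt2,-1/\sqrt3)$ with the following property. For every irreducible fraction $q=-m/n\in\mathcal J$, with $m,n\in\mathbb N$, there is a real analytic family $\{\mathbb A_q(\eta):\eta\in[0,\varepsilon(q))\}$ of compact minimal annuli in $\mathbb H^3$ such that:*

1. *$\mathbb A_q(\eta)$ is free boundary in a geodesic ball centered at $\mathbf e_4$.*
2. *It is symmetric with respect to $\mathbf S$ and to $n$ totally geodesic surfaces meeting equiangularly along $\mathcal L$.*
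3. *$\mathbb A_q(\eta)\cap\mathbf S$ is a geodesic of the annulus, with rotation index $-m$ in $\mathbf S$.*
4. *The annulus is foliated by spherical curvature lines.*
5. *For $\eta>0$, its symmetry group is the prismatic group of order $4n$ generated by the reflections in item 2. In particular, it is not rotational.*
6. *$\mathbb A_q(0)$ is an $m$-fold cover of a free boundary hyperbolic catenoid.*

### Previous work

Theorem A answered a question of Medvedev [8]. It followed the Euclidean examples of Fernández, Hauswirth and Mira [6] and the constructions in space forms of Cerezo, Fernández and Mira [2, 3]. These all use Wente's description [9] of surfaces with spherical curvature lines. Recently, Dorofeev and Pigazzini [5] studied the Jacobi operator of the free boundary hyperbolic catenoids and identified a threshold frequency at which their covers gain nullity. That frequency corresponds to $1/\Theta$ below; we do not use their results.

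To my knowledge, the proof in [1] is the only previous proof of Theorem A. It constructs Wente's surfaces in space forms of all three signs of curvature. It controls their boundary angle through a Hamilton–Jacobi separation of variables, a comparison of hyperelliptic periods, and a degenerate Euclidean system solved in [6]. It also needs a case-by-case study of catenoids and two applications of Łojasiewicz's structure theorem.

### What is new

We keep Wente's ansatz, set up essentially as in [1], and prove what we need about it. We also borrow from [1] the idea of analytic continuation in a curvature parameter, but apply it only to scalar ODEs. All our surfaces lie in $\mathbb H^3$.

The main new step is Lemma 3. At a catenoid, the function $\beta$ that measures the boundary angle is given by
$$\beta=-\frac{rf'}{2f},$$
where $r$ is the normalized conformal factor and $f$ solves a *linear* Sturm–Liouville equation. Orthogonality thus becomes a Neumann condition. The principal eigenvalue gives both a solution and its nondegeneracy, and none of the ingredients of the proof in [1] listed above is needed.

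The argument is a finite-dimensional bifurcation from a simple eigenvalue, in the spirit of [4]. Its main tools are basic ODE theory, the Rayleigh principle on an interval, the fundamental theorem of surfaces and the analytic implicit function theorem.

The proof of Theorem A occupies Sections 2–5. The interval $\mathcal J$ in [1] is not explicit, and Section 6 adds the following complement.

**Theorem B.** *The interval $\mathcal J$ can be chosen to contain $[-5/8,-1/\sqrt3)$. In particular, $q=-3/5$ occurs.*

## 2. A Sturm–Liouville problem

Let $\kappa>-1$, and write $c=1+\kappa$ throughout. Define $w(u)$ and $r=e^w$ by
$$w''=r^{-2}-\kappa r^2,\qquad w(0)=w'(0)=0. \tag{1}$$
Then $w'^2=c-r^{-2}-\kappa r^2$, so $r''=(c-2\kappa r^2)r$. Hence, for any function $g$,
$$\big(r^2(g/r)'\big)'=r\big(g''+2\kappa r^2g-cg\big). \tag{2}$$
For $b\in\mathbb R$, define $Y$ and $f$ by the linear equations
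$$(r^2Y')'=-c\,r^2Y,\qquad Y(0)=0,\quad Y'(0)=1, \tag{3}$$
$$(r^2f')'=(br^2-2)f,\qquad f(0)=1,\quad f'(0)=0. \tag{4}$$

**Lemma 1.** *There are positive analytic functions $\tau(\kappa)$ and $\lambda(\kappa)$ on $(-1,\infty)$ such that $w$ exists on $[0,\tau]$ and the following hold.*

*(a) $Y'>0$ on $[0,\tau)$, $Y'(\tau)=0$ and $Y''(\tau)<0$.*

*(b) For $b=\lambda(\kappa)$, we have $f>0$ on $[0,\tau]$, $f'(\tau)=0$ and $\partial_bf'(\tau)>0$.*

*(c) The function $\Theta(\kappa)=\sqrt{c/(c+\lambda(\kappa))}$ is not constant, and $1/\sqrt3<\Theta(0)<1/\sqrt2$.*

*Proof.* (a) Since $r^{-2}\le c-\kappa r^2$, the function $r$ has a positive lower bound. So $1+|w''|\le Cr^2$ for some constant $C$. It follows that $\int r^2=\infty$ over the maximal forward interval of existence: otherwise that interval, $w'$ and $w$ would all be bounded.

If $Y'$ stayed positive, then $r^2Y'=1-c\int_0^ur^2Y$ would tend to $-\infty$, which is absurd. So $Y'$ has a first zero $\tau$, and there $Y''(\tau)=-cY(\tau)<0$. Being a simple first zero, $\tau$ is analytic in $\kappa$.

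(b) Let
$$\lambda=\max_{0\ne\varphi\in H^1(0,\tau)}\frac{\int_0^\tau(2\varphi^2-r^2\varphi'^2)}{\int_0^\tau r^2\varphi^2}. \tag{5}$$
Taking $\varphi=1$ shows that $\lambda>0$. This is the principal Neumann eigenvalue of (4), that is, the unique $b$ for which $f>0$ on $[0,\tau]$ and $f'(\tau)=0$.

Differentiating (4) in $b$ gives $\big(r^2(f\,\partial_bf'-f'\,\partial_bf)\big)'=r^2f^2$. At $b=\lambda$ this yields
$$(r^2f\,\partial_bf')(\tau)=\int_0^\tau r^2f^2>0.$$
Positivity of $f$ is an open condition, so the implicit function theorem shows that $\lambda$ is analytic.

(c) For $\kappa=1$ we have $r\equiv1$ and $\lambda=c=2$, so $\Theta(1)=1/\sqrt2$. Both claims therefore follow once we show $1<\lambda(0)<2$.

For $\kappa=0$ we have $r=\cosh u$ and $Y=u/\cosh u$, so $\tau\tanh\tau=1$. Since $r>1$ for $u>0$, (5) gives $\lambda(0)<2$. Taking $\varphi=1$ gives
$$\lambda(0)\ge\frac{4\tau}{\tau+\sinh\tau\cosh\tau}=\frac4{\cosh^2\tau}.$$
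If $\cosh\tau\ge2$, then $\tau^2=\coth^2\tau\le4/3$, and so $\cosh\tau\le e^{\tau^2/2}\le e^{2/3}<2$, a contradiction. Hence $\lambda(0)>1$. ∎

By (c) and analyticity, there is a nonempty open interval $K\subset(-1,0)$ on which $\Theta'\neq0$ and $1/\sqrt3<\Theta<1/\sqrt2$. We prove Theorem A with
$$\mathcal J=-\Theta(K).$$

## 3. Wente's surfaces

The surfaces depend on three parameters: $\kappa\in(-1,0)$, $b>0$, and a real number $\eta$ near $0$. Put $h=\sqrt{-\kappa}$ and $k=\sqrt{c+b}$.

### The metric

Let $Q(x)=\kappa x^2+bx+1$, so that $Q(1)=k^2>0$. Define $\rho(v)$ and $\theta(v)$ by
$$\rho=\cosh\eta-\sinh\eta\cos\theta,\qquad \theta'=\sqrt{Q(\rho)},\qquad\theta(0)=0,$$
and define $\sigma>0$ by $\theta(\sigma)=\pi$. Then $\rho$ is even about $v=0$ and about $v=\sigma$, and
$$\rho'^2=P_0(\rho),\qquad\text{where }P_0(x)=(2x\cosh\eta-x^2-1)\,Q(x).$$
For $\eta=0$ we have $\rho\equiv1$, $\theta=kv$ and $\sigma=\pi/k$.

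Let $\alpha(u),\beta(u),\gamma(u)$ solve Wente's system
$$\alpha''=-\gamma\alpha-2\beta(\kappa+\alpha^2),\qquad \beta''=-\gamma\beta-2\alpha(1+\beta^2),\qquad\gamma'=6(\alpha\beta)', \tag{6}$$
and set
$$P(u,x)=-(\kappa+\alpha^2)x^4-2\alpha'x^3+\gamma x^2+2\beta'x-(1+\beta^2).$$
The initial conditions are $\alpha(0)=\beta(0)=0$ and $P(0,\cdot)=P_0$; the latter determines $\alpha'(0)$, $\beta'(0)$ and $\gamma(0)$. By uniqueness, $\alpha$ and $\beta$ are odd in $u$. They depend on $\eta$ only through $\cosh\eta$.

Finally, define $\omega(u,v)$ and $X=e^\omega$ by
$$\omega_u=\alpha X+\beta X^{-1},\qquad X(0,v)=\rho(v). \tag{7}$$
Then $\omega$ is even about each of the lines $u=0$, $v=0$ and $v=\sigma$.

All these functions come from analytic ODEs. So if they exist on a strip $[-T,T]\times\mathbb R$ for some parameter values, they exist there for nearby values. They are jointly analytic in $(u,v,\kappa,b,\eta)$, including at $\eta=0$, and $\sigma$ is analytic too.

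**Lemma 2.** $\omega_{uu}+\omega_{vv}=X^{-2}-\kappa X^2$.

*Proof.* Expanding in powers of $x$ gives
$$\begin{aligned}P_u+(\alpha x^2+\beta)P_x-4\alpha xP={}&-2\big[\alpha''+\gamma\alpha+2\beta(\kappa+\alpha^2)\big]x^3+\big[\gamma'-6(\alpha\beta)'\big]x^2\\&+2\big[\beta''+\gamma\beta+2\alpha(1+\beta^2)\big]x,\end{aligned}$$
which vanishes by (6). Since $X_u=\alpha X^2+\beta$ and $X_{uv}=2\alpha XX_v$, the function $E=X_v^2-P(u,X)$ satisfies $E_u=4\alpha XE$. It vanishes at $u=0$, hence everywhere. Thus $\omega_v^2=X^{-2}P(u,X)$.

If $\eta\ne0$ and $v\notin\sigma\mathbb Z$, then $X_v\ne0$ at $u=0$, and hence for all $u$. Differentiating in $v$ and dividing by $2\omega_v$ gives
$$\omega_{vv}=-(\kappa+\alpha^2)X^2-\alpha'X-\beta'X^{-1}+(1+\beta^2)X^{-2}.$$
By continuity this holds for all $v$ and $\eta$. On the other hand, (7) gives
$$\omega_{uu}=\alpha^2X^2+\alpha'X+\beta'X^{-1}-\beta^2X^{-2}.$$
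Add the two equations. ∎

### The immersion

Lemma 2 is the Gauss equation in $\mathbb H^3$ for the forms
$$\mathrm I=h^2X^2(du^2+dv^2),\qquad \mathrm{II}=h\,(du^2-dv^2).$$
The Codazzi equation holds because $\mathrm{II}$ is trace-free with constant coefficients. We obtain a minimal immersion $\psi$ into $\mathbb H^3$, with unit normal $N$, parametrized by curvature lines.

Write $\psi_u=hXU$ and $\psi_v=hXV$. Fix the frame $(\psi,U,V,N)$ at $(0,0)$, so that $\psi$ is analytic in the parameters. The Gauss–Weingarten equations give
$$\begin{gathered}U_v=\omega_uV,\qquad V_u=\omega_vU,\qquad N_v=X^{-1}V,\\ V_v=-\omega_uU-X^{-1}N+hX\psi,\qquad \psi_{uu}+\psi_{vv}=2h^2X^2\psi.\end{gathered} \tag{8}$$

The nonzero vector
$$M=hU-\alpha\psi-h\beta N$$
satisfies $M_v=h(\omega_u-\alpha X-\beta X^{-1})V=0$. So $M=M(u)$, and
$$\langle\psi,M(u)\rangle=\alpha(u),\qquad\langle N,M(u)\rangle=-h\beta(u). \tag{9}$$
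The first identity places each curvature line $u=\text{const}$ in a hyperplane section of $\mathbb H^3$. Such sections are totally umbilical, so **these curvature lines are spherical**.

By (8) and the evenness of $\omega$, the unit vectors
$$\nu=U(0,v),\qquad\nu_0=V(u,0),\qquad\nu_1=V(u,\sigma)$$
are constant. Since $U\perp V$ and $M\perp V$,
$$\nu\perp\nu_0,\nu_1\qquad\text{and}\qquad M(u)\perp\nu_0,\nu_1\ \text{ for all }u. \tag{10}$$
Let $R,R_0,R_1$ be the reflections in $\nu^\perp,\nu_0^\perp,\nu_1^\perp$. Then
$$\psi(-u,v)=R\psi(u,v),\quad\psi(u,-v)=R_0\psi(u,v),\quad\psi(u,2\sigma-v)=R_1\psi(u,v). \tag{11}$$
Indeed, the two sides of each identity have the same fundamental forms, and the same frame at a point of the fixed line.

We also put $y=\langle\psi,\nu\rangle$.

## 4. The case $\eta=0$

**Lemma 3.** *Let $\eta=0$. Suppose that $w$ exists and $f>0$ on $[0,T]$. Then the solutions of (6) and (7) exist for $|u|\le T$, and*
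$$X=r,\qquad\beta=-\frac{rf'}{2f},\qquad y=h\,rY. \tag{12}$$
*Moreover, for some unit vector $\nu_2\perp\nu_0$,*
$$V(u,v)=\cos(\sqrt c\,v)\,\nu_0+\sin(\sqrt c\,v)\,\nu_2. \tag{13}$$

*Proof.* We first work on the maximal interval of existence of (6) and (7). Since $\rho\equiv1$, the function $\omega$ does not depend on $v$. By Lemma 2 it solves (1), so $X=r$.

Let $\xi=\partial_\eta\omega|_{\eta=0}$. Since $\alpha$ and $\beta$ are even in $\eta$, differentiating (7) in $\eta$ gives
$$\xi_u=(\alpha r-\beta/r)\,\xi=(w'-2\beta/r)\,\xi,\qquad \xi(0,v)=-\cos kv.$$
Hence
$$\xi=-g(u)\cos kv,\qquad\text{where } g=r\exp\Big(-2\int_0^u\beta/r\Big).$$
Differentiating the equation of Lemma 2 in $\eta$ now gives
$$g''+2\kappa r^2g=(k^2-2r^{-2})\,g. \tag{14}$$
Since $k^2-c=b$, identity (2) shows that $g/r$ solves the initial value problem (4). So $g/r=f$, which is the formula for $\beta$.

The resulting expressions for $\beta$, for $\alpha=(r'-\beta)/r^2$ and for $\gamma=\gamma(0)+6\alpha\beta$ are smooth on all of $[0,T]$. So the solution cannot blow up there, and by parity it exists on $[-T,T]$.

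By (8), $V$ does not depend on $u$. At $u=0$ we have $V_v=-N+h\psi$, which has squared length $1-h^2=c$, and $V_{vv}=-cV$. This gives (13).

Also $V\perp\nu$ everywhere, so $y_v=0$. By (8), $y''+2\kappa r^2y=0$, with $y(0)=0$ and $y'(0)=h$. Now (2) and (3) give $y=hrY$. ∎

## 5. Proof of Theorem A

Let $q=-m/n\in\mathcal J$, and take $\kappa_*\in K$ with $\Theta(\kappa_*)=m/n$. Since $1/2<m/n<1$, we have $n\ge3$.

### Step 1: three equations

We will restrict $\psi$ to a strip $|u|\le t$. Consider the following functions of $(t,b,\kappa,\eta)$:
$$G_1=\partial_u(y/X)(t,0),\qquad G_2=\beta(t),\qquad G_3=\langle\nu_0,\nu_1\rangle-\cos\pi q.$$
By Lemmas 1 and 3, they are defined and analytic near $p_*=(\tau(\kappa_*),\lambda(\kappa_*),\kappa_*,0)$. For $\eta=0$ they are
$$G_1=hY'(t),\qquad G_2=-\frac{rf'}{2f}(t),\qquad G_3=\cos\Big(\pi\sqrt{\tfrac{c}{c+b}}\Big)-\cos\pi q.$$
All three vanish at $p_*$.

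On $\{\eta=0\}$ use the coordinates $(t-\tau(\kappa),\ b-\lambda(\kappa),\ \kappa)$. Then $G_1$ vanishes whenever the first coordinate does, and $G_2$ vanishes whenever the first two do. So the Jacobian at $p_*$ is triangular, with diagonal entries
$$hY''(\tau),\qquad-\frac{r\,\partial_bf'}{2f}(\tau),\qquad-\pi\sin(\pi m/n)\,\Theta'(\kappa_*).$$
These are nonzero by Lemma 1 and the choice of $K$. The implicit function theorem gives an analytic curve $(t(\eta),b(\eta),\kappa(\eta),\eta)$ through $p_*$ on which $G_1=G_2=G_3=0$.

### Step 2: the annuli

Take the parameters on this curve, with $\eta\ge0$ small. By (10) and $G_3=0$, we may apply an isometry of $\mathbb H^3$, depending analytically on $\eta$, so that
$$\nu_0=\mathbf e_1,\qquad\nu_1=\cos(\pi q)\,\mathbf e_1+\sin(\pi q)\,\mathbf e_2,\qquad\nu=\mathbf e_3.$$
By (11), $\psi(u,v+2\sigma)=R_1R_0\psi(u,v)$, and $R_1R_0$ is the rotation by $2\pi q$ about $\mathcal L$. So $\psi$ descends to the compact annulus
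$$A=[-t,t]\times(\mathbb R/2n\sigma\mathbb Z).$$
This immersed minimal annulus is $\mathbb A_q(\eta)$. Rescaling $u$ and $v$ by $t$ and $\sigma$ gives a real analytic family of immersions of a fixed annulus.

For $\eta=0$ we have $\omega_{uu}>0$ by (1). We also have $y_u>0$, because $y''=2h^2r^2y$, $y(0)=0$ and $y'(0)>0$. By compactness, for small $\eta$,
$$\omega_{uu}>0\quad\text{and}\quad y_u>0\qquad\text{on }A. \tag{15}$$

We now verify the six items.

**Item 1.** Since $\beta(t)=0$, at the point $(t,0)$ we have
$$0=G_1=h\langle U,\nu\rangle-\alpha y=\langle M(t),\nu\rangle.$$
Together with (10), this shows that $M(t)$ is a nonzero multiple of $\mathbf e_4$. By (9), along $u=t$ the coordinate $\psi_4$ is constant and $\langle N,\mathbf e_4\rangle=0$.

So this boundary curve lies in a sphere centered at $\mathbf e_4$. The normal of that sphere lies in the span of $\psi$ and $\mathbf e_4$, hence is orthogonal to $N$. By (11), the curve $u=-t$ lies in the same sphere, and the intersection is orthogonal there too. Finally, $\Delta\psi_4=2h^2X^2\psi_4>0$, so $\psi_4$ has no interior maximum. The interior of the annulus therefore lies in the open ball.

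**Item 2.** The annulus is invariant under $R$, $R_0$ and $R_1$ by (11), and $R$ is the reflection in $\mathbf S$. Since $\gcd(m,n)=1$, the reflections $R_0,R_1$ generate a dihedral group of order $2n$. Its $n$ mirrors meet equiangularly along $\mathcal L$.

**Item 4** was proved in Section 3.

**Item 6.** For $\eta=0$ we have $\sqrt c\,\sigma=\pi m/n$. Evaluating (13) at $v=\sigma$ gives $\nu_2=-\mathbf e_2$. Integrating $\psi_v=hrV$ and using $\psi\perp V$, we get
$$\psi(u,v)=\Big(\frac{h\,r(u)}{\sqrt c}\sin(\sqrt c\,v),\ \frac{h\,r(u)}{\sqrt c}\cos(\sqrt c\,v),\ y(u),\ \psi_4(u)\Big). \tag{16}$$
This is a catenoid with axis $\mathcal L$. Its profile curve is embedded by (15). It is covered $m$ times, since $2n\sigma\sqrt c=2\pi m$.

**Item 3.** We have $\psi_3=y$, so (15) gives $\psi^{-1}(\mathbf S)=\{u=0\}$. This curve is a geodesic because $\omega_u(0,v)=0$. For $\eta=0$, (16) shows that its rotation index is $-m$, where $\mathbf S$ is oriented by $(x_1,x_2)$. The index is constant in a continuous family of regular closed curves.

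**Item 5.** Let $\eta>0$. By (15), for each $v$ the function $\omega(\cdot,v)$ has a strict minimum at $u=0$. The function $\rho$ is minimal exactly on $2\sigma\mathbb Z$. So $|\mathrm{II}|^2=2h^{-2}X^{-4}$ is maximal on $A$ exactly at the points $(0,2j\sigma)$, $j\in\mathbb Z$.

The images of these points form the orbit of $\psi(0,0)\in\mathbf S$ under $R_1R_0$. By (16) and continuity, $\psi(0,0)\notin\mathcal L$. So the images form the vertex set $\Pi$ of a regular $n$-gon in $\mathbf S$.

Let $\Phi$ be an isometry of $\mathbb H^3$ preserving the set $\psi(A)$. We check that $\Phi$ preserves $\Pi$, despite the self-intersections. Cover $A$ by finitely many compact pieces on which $\psi$ is an embedding. For any small open disc $D\subset A$, Baire's theorem shows that an open part of $\Phi\psi(D)$ lies in the image of one piece, and there the two values of $|\mathrm{II}|$ agree. Hence the set of $z\in A$ for which some $z'\in A$ satisfies
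$$\Phi\psi(z)=\psi(z'),\qquad|\mathrm{II}|(z)=|\mathrm{II}|(z')$$
is dense. It is closed by compactness, so it is all of $A$. Thus $\Phi(\Pi)=\Pi$.

Since $n\geq3$, an isometry preserving $\Pi$ preserves $\mathbf S$ and acts there as one of the $2n$ symmetries of the polygon. It is determined by this action up to composition with $R$. So the annulus has at most $4n$ symmetries. The reflections in item 2 already generate a prismatic group of order $4n$, so this is the full symmetry group.

This proves Theorem A. ∎

## 6. Complement: proof of Theorem B

We show that one can take $\mathcal J=(-\Theta(0),-1/\sqrt3)$, and that $\Theta(0)>5/8$.

**The value at $\kappa=0$.** Put $k=1/\Theta(0)$ and $s=\tanh\tau$. Solving (14) gives $rf=\cosh ku-k^{-1}\tanh u\sinh ku$. The condition $f'(\tau)=0$ and the arithmetic–geometric mean inequality give
$$\tanh k\tau=\frac{2ks}{k^2-1+2s^2}\le\frac k{\sqrt{2(k^2-1)}}.$$
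If $k\ge8/5$, this implies $\cosh^2k\tau\le39/7<6$. But $\tau>1$, so $\cosh k\tau>\cosh(8/5)>5/2$, a contradiction. Hence $\Theta(0)>5/8$.

**The limit $\kappa\to-1$.** We claim that $\liminf\lambda/c\ge2$, that is, $\limsup\Theta\le1/\sqrt3$.

Let $\bar r,\bar Y$ be the solutions of (1) and (3) for $\kappa=-1$. Then $\bar r'^2=\bar r^4-1$ and $\bar Y'=\bar r^{-2}$. So $\bar r$ increases to $\infty$ at a finite time $\ell$. Moreover, $\bar r'/\bar r^2\to1$ at $\ell$, $\int_0^\ell\bar r^2=\infty$, and $\bar Y$ has a finite positive limit at $\ell$.

Put $F=\bar r^{-3}+\bar Y\bar r'/\bar r^2>0$. Using $(\bar r'/\bar r^2)'=2\bar r^{-3}$, we find
$$\bar r^2F'=2\bar Y/\bar r-2\bar r'/\bar r^2,\qquad(\bar r^2F')'=-2F.$$
For fixed $a\in(0,\ell)$, it follows that
$$\int_0^a(2F^2-\bar r^2F'^2)=-(\bar r^2FF')(a)>0.$$

As $\kappa\to-1$, we have $(r,Y)\to(\bar r,\bar Y)$ in $C^1$ on compact subintervals of $[0,\ell)$. Since $\bar Y'>0$, we get $\liminf\tau\ge\ell$, and so $I:=\int_a^\tau r^2\to\infty$. By (3), $1/c=\int_0^\tau r^2Y\ge Y(a)I$. Testing (5) with $\varphi(u)=F(\min(u,a))$ gives, for $\kappa$ near $-1$,
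$$\frac\lambda c\ \ge\ \frac{Y(a)\,I\int_0^a(2F^2-r^2F'^2)}{\int_0^ar^2F^2+F(a)^2I}\ \longrightarrow\ -\frac{\bar Y\,\bar r^2F'}{F}(a).$$
The right side tends to $2$ as $a\to\ell$, which proves the claim.

**Conclusion.** Let $q\in(-\Theta(0),-1/\sqrt3)$ be rational. The analytic function $\Theta+q$ takes both signs on $(-1,0)$, so it changes sign at some $\kappa_*\in(-1,0)$.

The first two diagonal entries in Step 1 of Section 5 are still nonzero. So $G_1=G_2=0$ determines $t$ and $b$ as analytic functions of $(\kappa,\eta)$ near $(\kappa_*,0)$. Then $G_3$ becomes an analytic function $G(\kappa,\eta)$, and $G(\kappa,0)=\cos\pi\Theta(\kappa)-\cos\pi q$ changes sign at $\kappa_*$. By the intermediate value theorem, $(\kappa_*,0)$ lies in the closure of the semianalytic set $Z=\{G=0,\ \eta>0\}$.

The curve selection lemma [7] states that every point in the closure of a semianalytic set is the initial point of a real analytic arc that lies in the set for all small positive parameter values. Apply it to $Z$. Step 2 of Section 5 holds without change along the resulting arc, and the parameter of the arc serves as the parameter of the family. ∎
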